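\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\bf Crossing the branch cut in massive gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the principal square root is not preserved by the dynamics of ghost-free massive and bimetric gravity. Smooth vacuum solutions carry a pair of eigenvalues of $g^{-1}f$ through the negative real half-axis, passing via a non-primary root to another branch, and they admit no continuation with the principal root. For an open range of couplings, this results from a collision of two plane waves in Minkowski space.
\end{abstract}

\section{Introduction}

Massive gravity \cite{dRGT} and bimetric gravity \cite{biHR} avoid the Boulware-Deser ghost thanks to a potential built from a square root of a matrix, see Refs. \cite{Claudia,Angnis} for reviews. Such a root has many branches. The question we address is whether a choice of branch made in the initial data survives the evolution.

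We take the action
\begin{equation}
\label{action}
\int d^4x\sqrt{-g}\left(R_g-2m^2\sum_{n=0}^4\beta_n e_n(S)\right)+\frac{m^2}{\tilde m^2}\int d^4x\sqrt{-f}\,R_f,\qquad S^2=g^{-1}f,
\end{equation}
where $e_n$ are the elementary symmetric polynomials and $(\beta_1,\beta_2,\beta_3)\neq0$. By massive gravity we mean the case of a fixed flat $f$, for which one puts $\tilde m=0$ in all the equations below. A root is \emph{principal} if its eigenvalues have positive real parts. It is \emph{non-primary} if equal eigenvalues of $g^{-1}f$ receive opposite roots.

Golovnev and Smirnov \cite{GS1,GS2,GS} gave a meaning to non-primary roots by treating ${\mathfrak e}_n=e_n(S)$ as solutions of a system of quadratic equations, and found that perturbation theory around them is not analytic. In Ref. \cite{GS} they suggested that different branches are probably different theories. They added that the model would break down if evolution could bring a pair of eigenvalues to the cut, and left open whether it can. Hassan and Kocic \cite{Kocic} classified the pairs of metrics with a real root. They argued that the pairs lying on the cut (their Type IV) are excluded, consistently with the equations of motion, so that the two metrics always share a notion of space and time. The recent paper \cite{G26} disputes their argument from covariance, but agrees that the principal root should be used.

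Some neighbouring effects are known. Two \emph{decoupled} metrics can run through the cut and lose the real root altogether \cite{DMZ}. On the self-accelerating branch an eigenvalue can pass through \emph{zero}, while the field equations protect the existence of a real root \cite{GHW1,GHW2}. Singularities of the vierbein in spherical symmetry were studied in Refs. \cite{dRKTW,AKW}. We are not aware of an earlier proof that the interacting theory, away from the self-accelerating branch, evolves principal data across the cut.

We give such a proof for the full non-linear equations. Theorem \ref{general} covers all couplings and all ratios of Planck masses, except for one massive gravity model which has no flat vacuum. Theorem \ref{waves} produces the crossing from two pulses approaching each other in Minkowski space. In both cases the effect is stable under plane symmetric perturbations of the data. In Section \ref{pert} we use the decoupling limit to see what happens to non-planar perturbations.

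\section{The issue of the branch cut}

With mixed indices, the field equations are
\begin{equation}
\label{eom}
G(g)+m^2V(S)=0,\qquad G(f)+\tilde m^2\tilde V(S^{-1})=0,
\end{equation}
where $V(S)=\sum_{n=0}^3\beta_n\sum_{k=0}^n(-1)^ke_{n-k}(S)S^k$, and $\tilde V$ is obtained by $\beta_n\to\beta_{4-n}$. By a solution we mean smooth $g$, $f$, $S$ which obey (\ref{eom}), with $S^2=g^{-1}f$, $\det S>0$ and $gS$ symmetric. The symmetry is automatic for primary roots. Since $\delta\,{\rm tr}S^k=\frac k2{\rm tr}(S^{k-2}\delta S^2)$ for every invertible $S$, any solution is a stationary point of (\ref{action}) regarded as a functional of $f$ and $S$, as in Refs. \cite{dRKTW,AKW}.

\subsection{Roots near the cut}

We will consider plane symmetric metrics
\begin{equation}
\label{ansatz}
g=-2\theta^+\theta^-+r^2(dy_1^2+dy_2^2),\qquad f=-2\ell^+\ell^-+\rho^2(dy_1^2+dy_2^2).
\end{equation}
The one-forms $\theta^A$, $\ell^A$ ($A=\pm$) and the positive functions $r$, $\rho$ live on a two-dimensional surface. The root is $S=S_2\oplus w{\mathbb I}$ with $w=\rho/r$ and
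\begin{equation}
\label{block}
\ell^A=(S_2)^A{}_B\,\theta^B,\qquad S_2=\left(\begin{matrix}s&p\\ q&s\end{matrix}\right),\qquad\Delta\equiv\det S_2=s^2-pq>0 .
\end{equation}
Equality of the diagonal elements expresses the symmetry of $gS$. It can be written as
$$\Omega_1\equiv\theta^+\wedge\ell^--\ell^+\wedge\theta^-=0.$$

The root is principal if and only if $s>0$. At $s=0$ we have $S_2^2=-\Delta\,{\mathbb I}$. This is the cut: $g^{-1}f$ has a double negative eigenvalue, the root is non-primary, and the metrics are of Type IV. The Jacobian of the quadratic equations of Ref. \cite{GS1} is a ratio of Vandermonde determinants. In terms of the eigenvalues $\lambda_i$ of $S$ it reads
\begin{equation}
\label{jac}
\det\frac{\partial e_i(S^2)}{\partial e_j(S)}=16\prod_i\lambda_i\prod_{i<j}(\lambda_i+\lambda_j)=64\,s\,\Delta\,w^3(\Delta+2sw+w^2)^2,
\end{equation}
and has a simple zero at the cut.

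Let us introduce $Q_k=\beta_k+\beta_{k+1}w$ and $P_k=Q_k+wQ_{k+1}$, so that $dP_k/dw=2Q_{k+1}$. Then $V=V_2\oplus V_\perp{\mathbb I}$ with
\begin{equation}
\label{V}
V_2=P_0+P_1(2s-S_2),\qquad V_\perp=Q_0+2Q_1s+Q_2\Delta .
\end{equation}
We always assume $P_1\neq0$, which excludes the self-accelerating branch.

\subsection{No return to the principal root}

One might hope to use the principal root again after the crossing. This is impossible, even if the plane symmetry is given up.

\begin{lemma}
\label{noreturn}
Let a solution have $s=0$ and $ds\neq0$ at a point $O$. No pair of $C^2$ metrics near $O$ can coincide with this solution on the side $s>0$ and satisfy (\ref{eom}) with the principal root on the other side.
\end{lemma}

\begin{proof}
Suppose there is such a pair, and take a curve through $O$ with parameter $t$ and $\dot s(0)<0$. The spectral projector of $g^{-1}f$ onto the two eigenvalues near $-\Delta$ is $C^1$. Projecting the frame dual to $\theta^A$, we represent this block of $g^{-1}f$ by a $C^1$ matrix ${\mathcal M}(t)$ which equals $S_2^2=2sS_2-\Delta$ for $t\leqslant0$. Hence its traceless part is ${\mathcal M}^\circ=2\dot s(0)\,t\,S_2(O)+o(t)$ for both signs of $t$.

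The principal root $R$ of $\mathcal M$ obeys
$${\mathcal M}^\circ=({\rm tr}R)\,R^\circ,\qquad\det R=\sqrt{\det{\mathcal M}}\to\Delta,\qquad({\rm tr}R)^2={\rm tr}{\mathcal M}+2\det R\to0,$$
with ${\rm tr}R>0$. Thus $R^\circ$ is a positive multiple of ${\mathcal M}^\circ$ whose determinant tends to $\Delta$, and $R\to-S_2(O)$ as $t\to+0$. The other block of the root tends to $w{\mathbb I}$. By (\ref{V}), $V$ jumps by $2P_1S_2(O)\neq0$, whereas $G(g)$ is continuous.
\end{proof}

\section{Reformulation of the plane symmetric sector}

We need a form of the equations in which nothing is ever divided by the Jacobian (\ref{jac}).

\subsection{First order equations}

The indices $A,B$ are moved by $X^\pm=-X_\mp$, and we write
$$X^2=-2X_+X_-,\qquad X\cdot\theta=X_+\theta^++X_-\theta^-,\qquad X\times\theta=X_+\theta^+-X_-\theta^-,$$
together with $\Theta=\theta^+\wedge\theta^-$. The connections $\omega$, $\tilde\omega$ and the vectors $X$, $Y$ are defined by
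\begin{gather}
\label{cartan}
D\theta^\pm\equiv d\theta^\pm\pm\omega\wedge\theta^\pm=0,\qquad\tilde D\ell^\pm\equiv d\ell^\pm\pm\tilde\omega\wedge\ell^\pm=0,\\
\label{radii}
d\ln r=X\cdot\theta\equiv x,\qquad d\ln\rho=Y\cdot\ell .
\end{gather}
The Gaussian curvature $\mathcal K$ of $-2\theta^+\theta^-$ is given by $d\omega=-{\mathcal K}\Theta$. The Einstein tensor of the warped product (\ref{ansatz}) has components
$$G_{AB}=-\frac2r\nabla_A\nabla_Br+g_{AB}\left(\frac{2\Box r}{r}+X^2\right),\qquad G_\perp=\frac{\Box r}{r}-{\mathcal K}.$$
With (\ref{V}), the $AB$ components of (\ref{eom}) become
\begin{eqnarray}
\label{DX}
DX^A&=&-X^Ax-\frac12X^2\theta^A-\frac{m^2}{2}T^A,\qquad T^A\equiv P_0\theta^A+P_1\ell^A,\\
\label{DY}
\tilde DY^A&=&-Y^A\,Y\cdot\ell-\frac12Y^2\ell^A-\frac{\tilde m^2}{2w^2}\left(P_1\theta^A+P_2\ell^A\right).
\end{eqnarray}
The transverse components then read
\begin{equation}
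\label{curv}
d\omega=(X^2-m^2H)\Theta,\qquad d\tilde\omega=\left(Y^2\Delta+\frac{\tilde m^2}{w^2}H\right)\Theta,
\end{equation}
where $H=V_\perp-P_0-P_1s=Q_2\Delta+(Q_1-wQ_2)s-wQ_1$. In massive gravity we take $Y=0$, which makes $f$ flat.

The conservation law $\nabla_\mu V^\mu{}_\nu=0$ is
\begin{equation}
\label{cons}
DT^A+2x\wedge(T^A-V_\perp\theta^A)=0 .
\end{equation}
To solve it, we use $dw=w(Y\cdot\ell-x)$ and the identities
\begin{equation}
\label{ident}
(X\cdot\ell)\wedge\theta^A+x\wedge\ell^A=2s\,x\wedge\theta^A,\qquad(X\cdot\ell)\wedge\ell^A=\Delta\,x\wedge\theta^A .
\end{equation}
After they are applied to the $V_\perp$ term, the coefficients of $x\wedge\theta^A$ and $x\wedge\ell^A$ cancel. What remains is $D\ell^A=2(Z\cdot\ell)\wedge\nu^A$, where
$$Z=X-wY,\qquad\nu^A=(1-w\alpha)\theta^A+\alpha\ell^A,\qquad\alpha=\frac{Q_2}{P_1}.$$
We have $D\ell^\pm=\pm(\omega-\tilde\omega)\wedge\ell^\pm$, and $\Omega_1=0$ implies $\nu^+\wedge\ell^-=\ell^+\wedge\nu^-$. Therefore (\ref{cons}) is equivalent to
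\begin{equation}
\label{kappa}
\tilde\omega=\omega+2Z\times\nu .
\end{equation}
This relation is invariant under the exchange $g\leftrightarrow f$, which sends $Z\to-Z/w$ and $\nu\to w\nu$.

\subsection{The scalar constraint}

As in the covariant constraint analyses \cite{DMZ2,DSWZ}, we now differentiate the relation between the connections. Comparing with (\ref{curv}), we get
\begin{equation}
\label{Om2}
\Omega_2\equiv2\,d(Z\times\nu)+\left(X^2-Y^2\Delta-\bar m^2H\right)\Theta=0,\qquad\bar m^2\equiv m^2+\frac{\tilde m^2}{w^2}.
\end{equation}
All derivatives in $\Omega_2$ are understood to be eliminated by (\ref{cartan})--(\ref{DY}) and (\ref{kappa}). The form $\omega$ drops out by boost invariance. Hence $\Omega_2$ is a linear combination of wedge products of $\psi=(\theta^+,\theta^-,\ell^+,\ell^-)$, with coefficients depending smoothly on $z=(\ln r,\ln\rho,X_A,Y_A)$.

We need it explicitly only at points where $Y=0$. Put $\gamma=\beta_3/P_1$, so that $\alpha'\equiv d\alpha/dw=\gamma-2\alpha^2$, and $A_k=m^2P_k-\tilde m^2P_{k+1}/w$. At such points
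\begin{eqnarray*}
DZ^A&=&-X^Ax-\tfrac12X^2\theta^A-\tfrac12(A_0\theta^A+A_1\ell^A),\\
D\nu^A&=&w\,x\wedge\left((\alpha+w\alpha')\theta^A-\alpha'\ell^A\right)+2\alpha(X\cdot\ell)\wedge\nu^A .
\end{eqnarray*}
With $W=pX_+^2+qX_-^2$, the products which appear in $d(Z\times\nu)$ are
\begin{align*}
x\wedge(X\times\theta)&=X^2\Theta,&x\wedge(X\times\ell)&=(X^2s+W)\Theta,\\
(X\cdot\ell)\wedge(X\times\theta)&=(X^2s-W)\Theta,&(X\cdot\ell)\wedge(X\times\ell)&=X^2\Delta\,\Theta .
\end{align*}
Collecting the terms, we find $\Omega_2={\mathcal C}\Theta$ with
\begin{equation}
\label{C}
{\mathcal C}=c_0+c_1s+c_2\Delta+c_3W,
\end{equation}
where
\begin{eqnarray*}
c_0&=&(-3+6w\alpha+2w^2\gamma-4w^2\alpha^2)X^2-(1-w\alpha)B_0,\\
c_1&=&-2w\gamma X^2-\alpha B_0-(1-w\alpha)B_1,\\
c_2&=&4\alpha^2X^2-\alpha B_1,\\
c_3&=&-6\alpha-2w\gamma+8w\alpha^2,
\end{eqnarray*}
$$B_0=m^2(2P_0-wP_1)-\frac{3\tilde m^2P_1}{w},\qquad B_1=3m^2P_1+\frac{\tilde m^2}{w^2}(P_1-2wP_2).$$
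Note that nothing special happens to this constraint at $s=0$.

Let us check that there are no further conditions. We regard (\ref{kappa}) as the definition of $\tilde\omega$, and abbreviate (\ref{radii})--(\ref{DY}) as $dz=F$. We claim that $dF=0$ follows algebraically from $dz=F$, equations (\ref{cartan}), the first equation (\ref{curv}), and $\Omega_1=\Omega_2=0$.

First, $dx=DX_A\wedge\theta^A$ is proportional to $\Omega_1$. Next, (\ref{DX}) gives $d(X^2)=-3X^2x-m^2X\cdot T$. Applying $D$ to the right hand side of (\ref{DX}) and using (\ref{cons}) and (\ref{ident}), we obtain
$$(X^2-m^2V_\perp)\,x\wedge\theta^A+\frac{m^2}{2}\left(x\wedge T^A+(X\cdot T)\wedge\theta^A\right)=(X^2-m^2H)\,x\wedge\theta^A .$$
Since $x\wedge\theta^\pm=\pm X^\pm\Theta$, this equals $\pm X^\pm d\omega=D^2X^\pm$, as required. Finally, $\Omega_2=0$ supplies the second equation (\ref{curv}), and the same computation with $g\leftrightarrow f$ works for $\rho$ and $Y$.

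\subsection{The Cauchy problem}

The conditions $\Omega_1=\Omega_2=0$ are of Monge-Amp\`ere type, and we treat them by the classical method of characteristic coordinates \cite[Ch. V]{CH}. At a fixed $z$, view $\Omega_1$ and $\Omega_2$ as skew forms on the space ${\mathbb R}^4$ of values of $\psi$. We call $z$ \emph{hyperbolic} if the Pfaffian of $\Omega_2+\lambda\Omega_1$ has two distinct real zeros. This is an open condition. For $Y=0$, with the $c_1$ term written as $\frac12c_1(\theta^+\wedge\ell^-+\ell^+\wedge\theta^-)$, the Pfaffian is
\begin{equation}
\label{N}
\lambda^2-\frac14(c_1^2-N),\qquad N\equiv4c_0c_2+c_3^2(X^2)^2 .
\end{equation}

At a hyperbolic point, the kernels of the two degenerate forms of the pencil split ${\mathbb R}^4$ into planes $E_1(z)\oplus E_2(z)$. Both $\Omega_1$ and $\Omega_2$ vanish on a two-plane if and only if it is spanned by a vector from $E_1$ and a vector from $E_2$. Choosing coordinates along these two directions, and using a local boost, we therefore have
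\begin{equation}
\label{gauge}
\psi=\xi\,du+\zeta\,dv,\qquad\xi\in E_1(z),\quad\zeta\in E_2(z),\qquad\omega=\omega_v\,dv .
\end{equation}

Let $\Sigma$ be a compact smooth arc along which $du$ and $dv$ are non-zero and of opposite signs, and let $\mathcal R$ be the coordinate rectangle spanned by its ends. The Cauchy data are $z$, $\xi$, $\zeta$, $\omega_v$ on $\Sigma$, subject to the ordinary differential equation $dz=F$ along $\Sigma$.

\begin{lemma}
\label{exist}
Let $z_0$ be hyperbolic. Take smooth $\hat\xi(u)\in E_1(z_0)$ and $\hat\zeta(v)\in E_2(z_0)$ such that $\hat\psi=\hat\xi du+\hat\zeta dv$ has $\hat\Theta\neq0$ and $\hat\Delta>0$ on $\mathcal R$. Consider Cauchy data of the form
\begin{equation}
\label{scaling}
\psi=\varepsilon\left(\hat\psi+{\mathcal O}(\varepsilon)\right),\qquad z=z_0+{\mathcal O}(\varepsilon),\qquad\omega={\mathcal O}(\varepsilon^2),
\end{equation}
with estimates in every $C^k$. For small $\varepsilon$ they define a smooth solution of (\ref{eom}) on all of $\mathcal R$, unique in the gauge (\ref{gauge}), and (\ref{scaling}) holds throughout $\mathcal R$. The solution depends continuously on the data.
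\end{lemma}

Such data always exist. One fixes smooth bases of $E_1(z)$ and $E_2(z)$, gives $\xi$ and $\zeta$ the components of $\varepsilon\hat\xi$ and $\varepsilon\hat\zeta$, puts $\omega_v=0$, and integrates $dz=F$ along $\Sigma$ starting from $z_0$.

\begin{proof}
Substitute (\ref{gauge}) into (\ref{cartan}) and the first equation (\ref{curv}), and replace $dz$ by $F$ wherever the bases are differentiated. Projecting onto $E_1$ and $E_2$, and adding the $u$ component of $dz=F$, we get a diagonal semilinear system for the components,
\begin{equation}
\label{semi}
\partial_v\xi={\mathcal B}_1,\qquad\partial_u(\zeta,\omega_v)={\mathcal B}_2,\qquad\partial_uz={\mathcal F}(z)\xi .
\end{equation}
Here ${\mathcal B}_{1,2}$ are bilinear in $\xi$ and $(\zeta,\omega_v)$, with coefficients smooth in $z$. After a factor of $\varepsilon$ is extracted from $\xi$, $\zeta$ and $\omega_v$, all the right hand sides are of order $\varepsilon$. Integrating each equation from $\Sigma$ along its coordinate line then gives a contraction in $C^0({\mathcal R})$. Differentiating the integral equations gives smoothness, the estimates, and continuous dependence in every $C^k$ \cite[Ch. V]{CH}.

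It remains to prove that $\Xi=dz-F$ vanishes. By construction $\Xi=\chi\,dv$, with $\chi=0$ on $\Sigma$. The conditions $\Omega_1=\Omega_2=0$ hold exactly, and the equations for $d\psi$ and $d\omega$ hold up to terms linear in $\Xi$. By the integrability check above, $d\Xi=-dF$ is linear in $\Xi$. So $\chi$ obeys a linear homogeneous equation in $u$, and vanishes.

Thus all of (\ref{cartan})--(\ref{curv}) hold, and both metrics are non-degenerate for small $\varepsilon$. If $\tilde m=0$, equation (\ref{DY}) propagates $Y=0$.
\end{proof}

Up to gauge, the free functions in the data are the directions of $\xi$ and $\zeta$. They describe a single scalar mode, on the cut as well as away from it.

\section{Crossing the cut in a general model}

\begin{theorem}
\label{general}
Consider any bimetric model, or any massive gravity model other than $\beta_0=\beta_2=\beta_3=0$. It has a smooth local solution in which $s$ changes sign transversally on a $g$-spacelike hypersurface, the root being principal in the past and non-principal in the future. Among plane symmetric solutions, it is determined by Cauchy data on a $g$-spacelike slice with the principal root, and all sufficiently close data also lead to a crossing.
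\end{theorem}

\begin{proof}
Suppose first that $N<0$ at some $z_0$ with $Y=0$. Then $z_0$ is hyperbolic and $c_2\neq0$. At $s=0$ the constraint (\ref{C}) is the hyperbola
$$(c_2p-c_3X_-^2)(c_2q-c_3X_+^2)=\frac N4<0 .$$
Its asymptotes $p=p_0$ and $q=q_0$ have $p_0q_0\geqslant0$, so it contains a point with $pq<0$, that is, with $\Delta>0$. We choose $\hat\xi(0)$ and $\hat\zeta(0)$ to represent this point. Note that $\partial_p{\mathcal C}\,\partial_q{\mathcal C}=N/4\neq0$ there.

Let us vary the direction of $\hat\xi$ while keeping $\hat\zeta$ fixed. Then $\delta S_2$ is non-zero and annihilates $\hat\theta(\partial_v)$, whence $\delta s^2=\delta p\,\delta q$. If $\delta s$ vanished, exactly one of $\delta p$, $\delta q$ would be non-zero, contradicting $\delta{\mathcal C}=0$. Therefore $\delta s\neq0$, and the same is true for variations of $\hat\zeta$. It follows that $d\hat s$ at the origin can be made equal to any covector by a choice of $\hat\xi'(0)$ and $\hat\zeta'(0)$.

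We make it $g$-timelike, with both components $\partial_u\hat s$ and $\partial_v\hat s$ non-zero, and orient time so that $\hat s$ decreases. After reflecting $u$ if necessary, a short arc of a nearby positive level set of $\hat s$ can serve as $\Sigma$, with the origin inside $\mathcal R$. Lemma \ref{exist} gives a solution with $s=\hat s+{\mathcal O}(\varepsilon)$ in $C^1$. A transversal zero survives this correction, and any further small change of the data.

Now we find $z_0$ with $N<0$. Recall that $X^2$ can have any real value.

(i) Let $\beta_2\neq0$. The coefficient of $(X^2)^2$ in $N$ is
$$-12\alpha^2+24w\alpha\gamma+4w^2\gamma^2=\frac{4(4\beta_3^2w^2-3\beta_2^2)}{P_1^2}.$$
It suffices to take $w$ small and then $|X^2|$ large.

(ii) Let $\beta_2=0$ and $\beta_1\beta_3\neq0$. Put $X^2=t\bar m^2$ and send $w\to0$. Then $c_3={\mathcal O}(w)$ and $c_0/\bar m^2\to{\rm const}-3t$. The leading term of $c_2/\bar m^2$ is $-3\beta_3w$ in massive gravity and $-\beta_3w$ in the bimetric case. For a suitable $t$ and small $w$, the term $4c_0c_2$ is negative and dominates $N$.

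(iii) Let $\beta_1=\beta_2=0$. Then $\alpha=1/w$, $\gamma=1/w^2$, and $N=4X^2(4X^2-wB_1)/w^2$. We choose $w$ so large that $B_1\neq0$, and a small $X^2$ of the same sign as $B_1$.

(iv) Let $\beta_2=\beta_3=0$. In the bimetric case we exchange $g\leftrightarrow f$ and use (iii). Since $d\hat s$ was arbitrary, it can be made timelike for either metric.

Only massive gravity with $\beta_2=\beta_3=0$ is left, and it needs a separate argument. Here $c_2=c_3=0$ and $c_1=-3m^2\beta_1$. Every point is hyperbolic, the characteristics are $\theta^\pm=0$, and the constraint reads
$$3m^2\beta_1s=-3X^2-m^2(2\beta_0+3\beta_1w).$$
We choose $w$ and $X^2\neq0$ so that $s=0$, in a frame with $X_-=\pm X_+$. Differentiating the constraint with the help of (\ref{DX}), we get $ds=X\cdot\ell-(\beta_0/\beta_1)\,x$ at this point. Therefore
$$g^{-1}(ds,ds)=X^2\left(p\mp\frac{\beta_0}{\beta_1}\right)\left(q\mp\frac{\beta_0}{\beta_1}\right).$$
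As $\beta_0\neq0$, this is negative for some $p$, $q$ with $pq<0$. Lemma \ref{exist} provides a solution which takes these values at an interior point of $\Sigma$. A nearby positive level set of $s$ is spacelike, hence non-characteristic, and can be used as the initial slice for (\ref{semi}).
\end{proof}

\section{Collision of two waves}

The data in Theorem \ref{general} are local, close to the cut, and not necessarily spacelike for $f$. For an open range of couplings we can do much better. Assume that Minkowski space with $S={\mathbb I}$ is a solution, that is, $P_0+P_1=P_1+P_2=0$ at $w=1$. (In massive gravity the second equality merely fixes the irrelevant $\beta_4$.) From now on $\alpha$ denotes the vacuum value, and we require
\begin{equation}
\label{range}
0<\alpha=\frac{\beta_2+\beta_3}{\beta_1+2\beta_2+\beta_3}<1 .
\end{equation}
This includes all models with $\beta_1,\beta_3\geqslant0$ and $\beta_2>0$.

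\begin{theorem}
\label{waves}
Under these assumptions, for every $\sigma\in(0,1)$ there is a smooth plane symmetric solution, foliated by $g$-spacelike slices, with the following properties.
\begin{enumerate}
\item The initial slice is spacelike for both metrics. It carries two pulses separated by the exact vacuum. The root is principal on all of it, and every ${\mathfrak e}_n$ is within $\sigma$ of its vacuum value.
\item In massive gravity this slice is a complete ${\mathbb R}^3$, and the data are exactly those of the vacuum outside the two pulses.
\item The slices are spacelike for $f$ wherever $s\geqslant\sigma$.
\item In the collision region $s$ changes sign transversally across a closed curve of the $(u,v)$ plane, and is negative inside it.
\end{enumerate}
The crossing persists under small plane symmetric perturbations of the data.
\end{theorem}

\subsection{Construction of the solution}

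We take the vacuum values $r=\rho=1$, $X=Y=0$ as $z_0$. Then (\ref{C}) gives ${\mathcal C}=-3(m^2+\tilde m^2)H$. The degenerate forms of the pencil are proportional to $(\theta^+-\ell^+)\wedge\nu^-$ and $\nu^+\wedge(\theta^--\ell^-)$, so $z_0$ is hyperbolic. For arbitrary functions $a(u)$ and $b(v)$ we can put
\begin{equation}
\label{limit}
\begin{aligned}
\hat\theta^+&=du-\alpha b\,dv,&\qquad\hat\ell^+&=du+(1-\alpha)b\,dv,\\
\hat\theta^-&=dv+\alpha a\,du,&\hat\ell^-&=dv-(1-\alpha)a\,du .
\end{aligned}
\end{equation}
By itself, (\ref{limit}) is the known solution of the two-dimensional cubic Galileon in terms of a free field, cf. Ref. \cite{dual}. We will promote it to an exact solution of (\ref{eom}). It has $\hat\Theta=(1+\alpha^2ab)\,du\wedge dv$ and
\begin{equation}
\label{shat}
(\hat s,\ \hat p,\ \hat q,\ \hat\Delta)=\frac{\left(1-\alpha(1-\alpha)ab,\ \ b,\ \ -a,\ \ 1+(1-\alpha)^2ab\right)}{1+\alpha^2ab}.
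\end{equation}
A single wave ($ab=0$) leaves all the eigenvalues equal to unity. Two overlapping waves reach the cut at $\alpha(1-\alpha)ab=1$, where neither metric degenerates.

\emph{The profiles.} Fix $M$ with $\alpha(1-\alpha)M^2>1$, and put $c=4M/\sigma$. Let $a=\Phi''(u)$ and $b=\Phi''(v)$, where $\Phi$ is smooth and supported in some $[-L,L]$. We take $\Phi''$ to consist of one positive bump of height $M$, with no critical points at intermediate heights, and two long negative tails of depth at most $1/(2c)$. The tails are arranged symmetrically and cancel the integral of the bump, so $\Phi$ can indeed have compact support.

Then $ab\geqslant-M/(2c)>-1/8$, and $\hat\Theta$, $\hat\Delta$ are positive everywhere. The set $\hat s=0$ is a regular closed curve, with $\hat s<0$ inside it.

\emph{The slices.} The forms (\ref{limit}) are closed, so we can define a time function by
$$d\tau=\hat\theta^++c\,\hat\theta^-=\tau_u\,du+\tau_v\,dv,\qquad\tau_u=1+c\alpha a,\qquad\tau_v=c-\alpha b .$$
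It is timelike for $\hat g$. Both $\tau_u$ and $\tau_v$ are positive, so its level sets are admissible initial curves. Up to a common positive factor, the components of $d\tau$ along $\hat\ell^+$ and $\hat\ell^-$ are
\begin{equation}
\label{ftime}
\begin{aligned}
\tau_u+(1-\alpha)a\tau_v&=1+a\left(c-\alpha(1-\alpha)b\right),\\
\tau_v-(1-\alpha)b\tau_u&=c\,\hat s\,(1+\alpha^2ab)-b .
\end{aligned}
\end{equation}
The first is positive, because $0<c-\alpha(1-\alpha)b<2c$ and $a\geqslant-1/(2c)$. The second exceeds $\frac74M-M>0$ whenever $\hat s\geqslant\sigma/2$. So $d\tau$ is timelike for $\hat f$ in this region.

Let $\Sigma$ be an arc of a level set of $\tau$ which lies strictly in the past of the square $[-L,L]^2$. We take it long enough for the square to be inside both $\mathcal R$ and the domain of dependence of $\Sigma$ with respect to $\hat g$. The two pulses do not overlap on $\Sigma$.

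\emph{The data.} In the bimetric case we use the data described after Lemma \ref{exist}, starting the integration between the pulses. There $\theta=\ell$, and $z$ stays equal to $z_0$.

In massive gravity we put $Y=0$, $\rho=1$, $\omega_v=0$. With $k=m^2P_1(1)/2$, we prescribe on $\Sigma$
$$X_+=-\varepsilon k\Phi'(u),\qquad X_-=\varepsilon k\Phi'(v),\qquad\ln r=\varepsilon^2k\left(\Phi(v)-\Phi(u)\right),$$
and let the pull-back of $\theta^A$ be that of $\varepsilon\hat\theta^A$. Equation (\ref{radii}) holds along $\Sigma$, since the products $\Phi'(u)b$ and $\Phi'(v)a$ vanish there. Equation (\ref{DX}) is then solved algebraically for the pull-back of $\ell^A$. The result is $\varepsilon(\hat\ell^A+{\mathcal O}(\varepsilon^2))$, and it is exactly $\theta^A$ outside the pulses. Decomposing the tangential component of $\psi$ along $E_1(z)\oplus E_2(z)$ gives $\xi$ and $\zeta$ of the form (\ref{scaling}).

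\emph{The evolution.} Lemma \ref{exist} now yields an exact solution on $\mathcal R$ with $S_2=\hat S_2+{\mathcal O}(\varepsilon)$ and $w=1+{\mathcal O}(\varepsilon)$ in $C^1$. The inequalities above are strict on compact sets, and zero is a regular value of $\hat s$. Hence properties 1, 3 and 4 hold for small $\varepsilon$, and the crossing survives small changes of the data.

In massive gravity, uniqueness shows that the solution is the vacuum in the domains of determinacy of the two outer parts of $\Sigma$. If $\Sigma$ is long enough, it therefore extends by the vacuum to a whole strip $\tau_0\leqslant\tau\leqslant\tau_1$ containing the collision. This proves property 2 and completes the proof of Theorem \ref{waves}.

\medskip

The gravitational fields involved are weak. By (\ref{DX})--(\ref{curv}), the frame components of both curvature tensors are bounded by a constant times $m^2+\tilde m^2$, uniformly in $\varepsilon$. The collision takes a time of order $\varepsilon$, which is a small fraction of the graviton Compton length. The data are not small in the matrix sense, though, because $S-{\mathbb I}$ has a finite nilpotent part in each pulse.

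\subsection{Light cones and unusual roots of unity}

At the cut $\ell^+=p\,\theta^-$ and $\ell^-=q\,\theta^+$ with $pq<0$. Hence no covector in the $(u,v)$ plane is timelike for both metrics, and property 3 cannot be extended to $s=0$.

Beyond the cut we have $s<0$ and $p>0>q$. A vector with $\theta^\pm>0$ and $\theta^-/\theta^+<|s|/p$ then has $\ell^\pm<0$. It is future timelike for $g$ and past timelike for $f$, with both orientations inherited from the vacuum. The relative time orientation of the two metrics has flipped.

At the centre of the collision $a=b=M$. According to (\ref{shat}),
$$\hat S_2\longrightarrow-\frac{1-\alpha}{\alpha}\,{\mathbb I}\qquad{\rm as}\quad M\to\infty .$$
For $\beta_1=\beta_3$ we have $\alpha=\frac12$. An observer who starts in the vacuum with $S={\mathbb I}$ can then come arbitrarily close to $S={\rm diag}(-1,-1,1,1)$. This is the unusual root of the unit matrix of type $2+2$ studied in Refs. \cite{GS2,GS}.

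\section{Perturbations near the cut}
\label{pert}

One may ask whether some non-planar mode becomes ill-posed before the cut is reached. We answer this only in the decoupling limit, which is the $\varepsilon\to0$ limit of our solution, and we drop the hats. We take massive gravity with $\beta_3=0$ and $\beta_1,\beta_2>0$, so that $0<\alpha<\frac12$. This is the range singled out in Ref. \cite{AKW} for its Vainshtein mechanism.

The background is $K\equiv{\mathbb I}-S=\partial\partial\pi$, with no vector field. The tensor modes decouple and follow the light cone of $g$. The scalar obeys the Galileon equation \cite{dRG}
$$e_1(K)-2\alpha e_2(K)+2\alpha^2e_3(K)=0 .$$
In an eigenbasis of $S$, the quadratic Lagrangian of the vector \cite{GHPS,OT} is
\begin{equation}
\label{vec}
{\mathcal L}\propto-\sum_{i<j}\frac{1-\alpha(2-\lambda_k-\lambda_l)}{\lambda_i+\lambda_j}F_{ij}F^{ij},
\end{equation}
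where $k,l$ are the two indices other than $i,j$. (Symmetrising a $2\times2$ block of the St\"uckelberg Jacobian preserves its determinant and changes its trace to $\sqrt{(\lambda_i+\lambda_j)^2+F_{ij}F^{ij}}$, while the unsymmetrised potential is a total derivative.) It extends to complex eigenvalues and Jordan blocks by analytic continuation.

Let $K_2={\mathbb I}-S_2$, and let $\bar K_2={\rm tr}K_2-K_2$ be its adjugate. On our background $\alpha\det K_2=1-s$. For a wave covector with longitudinal part $k_A$ and transverse part $k_\perp$, the scalar has the characteristic equation
\begin{equation}
\label{disp0}
({\mathbb I}-2\alpha\bar K_2)^{AB}k_Ak_B+\left(1-2\alpha(1-s)\right)k_\perp^2=0 .
\end{equation}

In (\ref{vec}), the longitudinal component of $F$ has the coefficient $1/(2s)$, the transverse one has $\frac12(1-2\alpha(1-s))$, and the mixed ones are contracted with ${\mathcal G}=({\mathbb I}-\alpha\bar K_2)({\mathbb I}+S_2)^{-1}$. The transverse polarisation orthogonal to $k_\perp$ separates. The other components form a three-dimensional Maxwell field, which is dual to a scalar. The two characteristic equations are
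\begin{eqnarray}
\label{disp1}
{\mathcal G}^{AB}k_Ak_B+\tfrac12\left(1-2\alpha(1-s)\right)k_\perp^2&=&0,\\
\label{disp2}
{\mathcal G}^{AB}k_Ak_B+2s\,(\det{\mathcal G})\,k_\perp^2&=&0 .
\end{eqnarray}

Substituting (\ref{shat}), we find $\det{\mathcal G}=\left(4+(1-2\alpha)^2ab\right)^{-1}>0$. For $k=k_u\,du+k_v\,dv$, the longitudinal forms in (\ref{disp0}) and in (\ref{disp1}), (\ref{disp2}) are positive multiples of
$$-2k_uk_v\qquad{\rm and}\qquad-4k_uk_v+(1-2\alpha)(b\,k_u^2-a\,k_v^2),$$
respectively. Both are non-degenerate and Lorentzian. Both are negative on $d\tau$ whenever the expressions (\ref{ftime}) are positive, since then $(1-2\alpha)b\tau_u^2$ and $-(1-2\alpha)a\tau_v^2$ are each smaller than $\tau_u\tau_v$.

For $s>0$ all the transverse coefficients are positive. So all five modes have Lorentzian cones right up to the cut, and our slices are spacelike for them as long as they are spacelike for $f$. For $s<0$ the form (\ref{disp2}) has signature $(2,2)$ and is not hyperbolic in any direction. In this limit, one vector polarisation loses hyperbolicity exactly at the cut, and no mode loses it earlier.

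\section{Discussion and Conclusions}

The possibility raised in Ref. \cite{GS} is realised. The dynamics does bring eigenvalues of $g^{-1}f$ to the branch cut, from an open set of plane symmetric data and at bounded curvature. Along our solutions the polynomials ${\mathfrak e}_n$ are smooth functions on spacetime, and they pass from one sheet of the quadratic equations of Ref. \cite{GS1} to another. The scalar constraint holds throughout. Plane symmetric perturbations which obey the field equations simply displace the crossing, in spite of the zero of the Jacobian (\ref{jac}).

Hence the branches cannot be regarded as dynamically separate theories. By Lemma \ref{noreturn}, a theory defined with the principal root alone has regular data whose evolution ends in finite time while both metrics are still smooth. The algebraic classification of Ref. \cite{Kocic} is not affected. However, the equations of motion do not keep the metrics away from Type IV, and they preserve neither a common spacelike slicing nor the relative time orientation.

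Our results have definite limits. Stability of the crossing is proved only within plane symmetry, and the statements on other modes are restricted to the decoupling limit of one class of models. Outside the range (\ref{range}) we have only local solutions. We do not know whether the cut is reached in gravitational collapse, or from other data localised in all three directions.

Where we could examine it, the expected breakdown takes the form of a change of type of the vector equations. Any protection from it must therefore come from restricting the initial data, or from physics beyond the classical action (\ref{action}).

\end{document}
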